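\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\B}{\mathfrak B}
\newcommand{\ca}{\curvearrowright}
\newcommand{\e}{\varepsilon}
\newcommand{\Ma}{M_{\mathrm{alg}}}
\newcommand{\omin}{\otimes_{\min}}
\newcommand{\id}{\operatorname{id}}

\title[Arrays and weakly compact embeddings]{On arrays and weakly compact embeddings:\\ a short proof of the Chifan--Sinclair--Udrea theorem}
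\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chifan, Sinclair and Udrea proved that, for an exact group with a proper array into a weakly-$\ell^2$ representation, a weakly compact subalgebra of $L^\infty(X)\rtimes\G$ either has an amenable normalizing algebra or intertwines into $L^\infty(X)$. We give a short proof of their theorem in its full relative form. The required hypertrace comes from a single functional, written down directly from the array, and the main step is to check that this functional is positive. The proof uses no deformation, no small-at-infinity boundary, no bidual and no local reflexivity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To recover a group action from its von Neumann algebra $M=L^\infty(X)\rtimes\G$, one has to recognize $L^\infty(X)$ among the subalgebras of $M$ with a large normalizer. When $\G$ is negatively curved, one expects a dichotomy: a subalgebra either sits over a small subgroup of $\G$, or it is normalized by no more than an amenable algebra.

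Ozawa's solidity theorem \cite{Oz} is a statement of this kind for relative commutants. Ozawa and Popa \cite{OP1,OP2} reached normalizers through the notion of weak compactness, and Chifan and Sinclair \cite{CS} extended their results to hyperbolic groups. Chifan, Sinclair and Udrea \cite[Theorem 6.1]{CSU} then proved the dichotomy for exact groups carrying an array or a quasi-cocycle which is proper relative to a family of subgroups. Their proof deforms an extended Roe algebra by means of the Gaussian construction and requires long estimates. Popa and Vaes \cite{PV} went further for weakly amenable groups: working with bi-exactness, they removed weak compactness and allowed arbitrary tracial coefficients.

The shortest earlier argument we know is that of Boutonnet and Carderi \cite[\S3]{BC}, written for $L\G$ with $\G$ bi-exact. Starting from an array, this route has three stages. The array is converted into a bi-exactness map, which is done in \cite[Proposition 2.7]{PV} with Voiculescu's theorem. That map is converted into an amenable action on a compactification which is small at infinity \cite[Proposition 15.2.3]{BO}. Finally, the normalizing algebra is embedded with expectation into a corner of the weak closure of the resulting nuclear crossed product, and one invokes the theorem that such weak closures are injective. Later versions of the method appear in \cite{BIP,DKEP,Di,DP}. The aim of this note is to prove the theorem of \cite{CSU} directly from the array, with none of these three stages.

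\subsection*{Statement of results}
The sets $\mathcal{RA}$ and $\mathcal{RQ}$ of relative arrays and relative quasi-cocycles are recalled in \S\ref{sec:arrays}, and weak compactness in \S\ref{sec:proofs}. Groups are countable and subalgebras are unital.

\begin{mthm}[{cf.\ \cite[Theorem 6.1]{CSU}}]\label{A}
Let $\G$ be an exact group, $\cG$ a family of subgroups, and $\pi:\G\to\cU(\cH_\pi)$ a weakly-$\ell^2$ representation. Suppose that $\mathcal{RA}(\G,\cG,\cH_\pi)$ or $\mathcal{RQ}(\G,\cG,\cH_\pi)$ is nonempty. Let $\G\ca X$ be a p.m.p.\ action, and let $P$ be a von Neumann subalgebra of $M=L^\infty(X)\rtimes\G$. Consider either of the following cases:
\begin{enumerate}
\item $N=P'\cap M$;
\item $N=\cN_M(P)''$, and the embedding $P\subseteq M$ is weakly compact.
\end{enumerate}
Then there are projections $p_0$ and $p_\Sigma$ $(\Sigma\in\cG)$ in $\cZ(N)$, some possibly zero, such that $p_0+\bigvee_\Sigma p_\Sigma=1$, the algebra $Np_0$ is amenable, and $Pp_\Sigma\preceq_M L^\infty(X)\rtimes\Sigma$ whenever $p_\Sigma\ne0$. In particular, either $N$ is amenable or $P\preceq_M L^\infty(X)\rtimes\Sigma$ for some $\Sigma\in\cG$.
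\end{mthm}

Case (1) is the first part of \cite[Theorem 6.1]{CSU}. Case (2) contains the second and third parts, since there $N'\cap M\subseteq P'\cap M\subseteq N$ and so $\cZ(N)=\cZ(N'\cap M)$. We do not need the action to be free or ergodic, nor $P$ to be diffuse. Nor do we need the subgroups to be normal in the case of arrays; for weakly amenable groups that restriction was already removed in \cite{PV}. The product theorem \cite[Theorem 6.5]{CSU} follows as well.

\begin{mcor}\label{B}
For $i=1,2$ let $(\G_i,\cG_i,\pi_i)$ satisfy the hypotheses of Theorem \ref{A}. Then its conclusion holds for $\G_1\times\G_2$ and the family $\{\Sigma\times\G_2:\Sigma\in\cG_1\}\cup\{\G_1\times\Sigma:\Sigma\in\cG_2\}$.
\end{mcor}

The difficulty in the theorem is that an array controls only finite Fourier sums, while the unitaries normalizing $P$ are general elements of $M$. Kaplansky's density theorem does not carry estimates in the minimal tensor norm from the former to the latter, which is why local reflexivity or biduals usually enter. It does carry \emph{positivity}. We therefore enlarge the right action of the finite Fourier sums to a nuclear C$^*$-algebra $D$ at the outset, and define a functional on an algebraic tensor product with $D$, by formula \eqref{eq:Omega}. Positivity of this functional passes to all of $M$, nuclearity turns positivity into continuity, and a Hahn--Banach extension is the hypertrace.

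The ingredients have precedents. The isometry $V$ of \S\ref{sec:hypertrace} is Ozawa's \cite[\S15.1]{BO}. Extending a min-continuous map in order to prove injectivity is the method of \cite{Oz}, and \cite[\S4]{Oz} already points to the usefulness of having the whole von Neumann algebra on one side. Passing to a nuclear algebra on the other side is in the spirit of property C$'$ for exact algebras \cite[Chapter 9]{BO}. Working with one state and the Cauchy--Schwarz inequality follows \cite{BC,BIP}. Our contribution is the way these are combined in Proposition \ref{key}. Beyond textbook operator algebra theory, we quote only Popa's intertwining criterion and the characterization of exact groups by amenable actions.

\subsection*{Notation}
Put $A=L^\infty(X)$ and $M_\Sigma=A\rtimes\Sigma$. Let $\tau$ be the trace of $M$, let $E_\Sigma:M\to M_\Sigma$ be the trace preserving expectation, and let $\Ma$ be the linear span of the elements $au_g$ with $a\in A$, $g\in\G$. We write $\cH=L^2(M)=\bigoplus_g\cH_g$, where $\cH_g=L^2(A)u_g$, and $e_S$ for the projection onto $\bigoplus_{g\in S}\cH_g$. Let $J$ be the canonical conjugation of $\cH$ and $\rho_t=Ju_tJ$. Thus $A$ and $JAJ$ preserve each $\cH_g$, while $u_s\rho_t\cH_g=\cH_{sgt^{-1}}$. The symbol $\odot$ denotes the algebraic tensor product.

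A tracial von Neumann algebra $Q\subseteq\B(\cK)$ is amenable if and only if its trace extends to a $Q$-central state on $\B(\cK)$, called a \emph{hypertrace} \cite{Co}.

\section{Intertwining and Central Projections}

We begin with Popa's criterion, which may serve as the definition of $\preceq_M$.

\begin{thm}[{\cite[Theorem 2.1 and Corollary 2.3]{Po}}]\label{popa}
Let $P,Q$ be von Neumann subalgebras of a tracial von Neumann algebra $M$, and let $q\in P'\cap M$ be a nonzero projection. The following are equivalent:
\begin{enumerate}
\item $Pq\preceq_MQ$;
\item $qL^2(M)$ contains a nonzero $P$-$Q$-subbimodule of finite right dimension;
\item no net $v_k\in\cU(P)$ satisfies $\|E_Q(xv_kqy)\|_2\to0$ for all $x,y\in M$.
\end{enumerate}
\end{thm}

The following standard consequence supplies the projections in Theorem \ref{A}.

\begin{lem}\label{proj}
Let $P\subseteq M=A\rtimes\G$. There are projections $p_\Sigma$ $(\Sigma\in\cG)$, lying in both $\cZ(P'\cap M)$ and $\cZ(\cN_M(P)'')$, such that a nonzero projection $q\in P'\cap M$ satisfies $Pq\preceq_MM_\Sigma$ if and only if $qp_\Sigma\neq0$. Moreover, for $p=1-\bigvee_\Sigma p_\Sigma$ there is a net $v_k\in\cU(P)$ with
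\begin{equation}\label{eq:net}
\|E_\Sigma(xv_kpy)\|_2\to0\qquad\text{for all }x,y\in M,\ \Sigma\in\cG .
\end{equation}
\end{lem}

\begin{proof}
Let $p_\Sigma$ be the smallest projection of $M$ acting as the identity on every $P$-$M_\Sigma$-subbimodule $\cL\subseteq\cH$ of finite right dimension. Left multiplication by $\cN_M(P)$ permutes these bimodules, so $p_\Sigma$ commutes with $\cN_M(P)$. As this group contains $\cU(P)$ and $\cU(P'\cap M)$, the projection $p_\Sigma$ lies in both centers. If $\cL$ is such a bimodule then so is $\overline{q\cL}$, and the first claim follows from Theorem \ref{popa}.

It suffices to obtain \eqref{eq:net} when $p\ne0$ and for finitely many subgroups $\Sigma_1,\dots,\Sigma_n$ at a time. Inside $\mathbb M_n(M)$ consider $P\otimes1$ and the diagonal algebra $Q=\bigoplus_iM_{\Sigma_i}$. Suppose $(p\otimes1)L^2(\mathbb M_n(M))$ contained a nonzero $P$-$Q$-subbimodule of finite right dimension. One of its matrix entries would give a nonzero $P$-$M_{\Sigma_i}$-subbimodule of $p\cH$ of finite right dimension, contradicting $pp_{\Sigma_i}=0$. Hence Theorem \ref{popa} yields a net, and testing it on $x\otimes1$ and $y\otimes1$ gives \eqref{eq:net}.
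\end{proof}

\section{Arrays, Quasi-cocycles and Almost Equivariant Vectors}\label{sec:arrays}

A subset of $\G$ is \emph{small} if it is covered by finitely many sets $s\Sigma t$ with $s,t\in\G$ and $\Sigma\in\cG$. The inverse of a small set is small. For $f:\G\to[0,\infty)$ we write $\lim_{g\to\infty/\cG}f(g)=0$ if $\{g:f(g)>\e\}$ is small for every $\e>0$.

\begin{defn}[{\cite[\S2]{CSU}}]
Let $r:\G\to\cH_\pi$ be a map such that $\{g:\|r(g)\|\le L\}$ is small for every $L>0$.
\begin{enumerate}
\item $r\in\mathcal{RA}(\G,\cG,\cH_\pi)$ if $C(t):=\sup_g\|r(tg)-\pi_tr(g)\|$ is finite for every $t$ and, for a fixed sign, $\pi_gr(g^{-1})=\pm r(g)$ for every $g$.
\item $r\in\mathcal{RQ}(\G,\cG,\cH_\pi)$ if $C:=\sup_{g,h}\|r(gh)-\pi_gr(h)-r(g)\|$ is finite.
\end{enumerate}
\end{defn}

Only the direction of $r$ will matter. The normalization below is the usual one; compare \cite[Proposition 2.7]{PV}.

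\begin{lem}\label{vectors}
In either case there are unit vectors $\xi_g\in\cH_\pi$ $(g\in\G)$ such that
\begin{equation}\label{eq:xi}
\lim_{g\to\infty/\cG}\|\xi_{sgt^{-1}}-\pi_t\xi_g\|=0\qquad\text{for all }s,t\in\G .
\end{equation}
\end{lem}

\begin{proof}
For an array, $\|r(gs)-r(g)\|=\|r(s^{-1}g^{-1})-\pi_{s^{-1}}r(g^{-1})\|\le C(s^{-1})$. For a quasi-cocycle, $\|r(gs)-r(g)\|\le C+\|r(s)\|$ and $\|r(tg)-\pi_tr(g)\|\le C+\|r(t)\|$. In both cases, for fixed $s,t$ the number
\[
L=\sup_g\|r(tg^{-1}s^{-1})-\pi_tr(g^{-1})\|
\]
is finite. Put $\xi_g=r(g^{-1})/\|r(g^{-1})\|$, taking any unit vector when $r(g^{-1})=0$. If $\|r(g^{-1})\|>L$, the norm in \eqref{eq:xi} is at most $2L/\|r(g^{-1})\|$.
\end{proof}

\section{Exactness and Weak Containment}

Recall that $\pi$ is \emph{weakly-$\ell^2$} if it is weakly contained in the left regular representation $\lambda$. This hypothesis and exactness are used only in the next lemma. We need two standard facts \cite[Theorems 5.1.7 and 4.3.4]{BO}. First, $\G$ is exact if and only if its left translation action on $\ell^\infty(\G)$ is amenable. Second, for an amenable action on a unital abelian C$^*$-algebra, the full and reduced crossed products coincide and are nuclear.

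\begin{lem}\label{nuclear}
Let $\G$ be exact and $\pi$ weakly-$\ell^2$. There are a nuclear C$^*$-algebra $D$, containing the norm closure of $J\Ma J$ as a unital C$^*$-subalgebra, and a unital completely positive (u.c.p.) map $\Theta:D\to JMJ\omin\B(\cH_\pi)$ such that
\[
\Theta(b\rho_t)=b\rho_t\otimes\pi_t\qquad\text{for all }b\in JAJ,\ t\in\G .
\]
\end{lem}

\begin{proof}
Let $\G$ act diagonally on the abelian algebra $JAJ\omin\ell^\infty(\G)$, by $\operatorname{Ad}\rho$ and by left translation, and let $D$ be the reduced crossed product. It contains $JAJ\rtimes_r\G$, which is the norm closure of $J\Ma J$. The action is amenable because the action on $\ell^\infty(\G)$ is. So $D$ is nuclear and equals the full crossed product, and the covariant pair $b\otimes f\mapsto b\otimes f$, $t\mapsto\rho_t\otimes\lambda_t$ defines a $*$-homomorphism $\kappa:D\to JMJ\omin\B(\ell^2(\G))$. By weak containment and Arveson's extension theorem there is a u.c.p.\ map $\theta:\B(\ell^2(\G))\to\B(\cH_\pi)$ with $\theta(\lambda_t)=\pi_t$. Take $\Theta=(\id\otimes\theta)\circ\kappa$.
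\end{proof}

\section{A Hypertrace Associated with a State at Infinity}\label{sec:hypertrace}

The following proposition treats commutants and normalizers at the same time. An operator on some factors of a tensor product is identified with its amplification.

\begin{prop}\label{key}
Let $\G$ be exact, let $\pi$ be weakly-$\ell^2$, and let $\xi_g\in\cH_\pi$ be unit vectors satisfying \eqref{eq:xi}. Let $\cU\subseteq\cU(M)$ be a subgroup, $N=\cU''$, and $p\in\cZ(N)$ a nonzero projection. Suppose that, for some Hilbert space $\cK$, there is a state $\Phi$ on $\B(\cH\otimes\cK)$ such that:
\begin{enumerate}
\item[(a)] $\Phi(x)=\tau(xp)/\tau(p)$ and $\Phi(Jx^*xJ)\le\tau(x^*x)/\tau(p)$ for all $x\in M$;
\item[(b)] for each $u\in\cU$ there is a unitary $w_u$ on $\cK$ with $\Phi(uJuJ\otimes w_u)=1$;
\item[(c)] $\Phi(e_{s\Sigma t})=0$ for all $s,t\in\G$ and $\Sigma\in\cG$.
\end{enumerate}
Then $Np$ is amenable.
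\end{prop}

\begin{proof}
By (a) and the Cauchy--Schwarz inequality, for $T\in\B(\cH\otimes\cK)$ and $x\in M$ we have
\begin{equation}\label{eq:CS}
|\Phi(Tx)|,\ |\Phi(TJxJ)|\ \le\ \|T\|\,\|x\|_2/\|p\|_2 .
\end{equation}
Take $D$ and $\Theta$ from Lemma \ref{nuclear}. Put $C_0=\Ma\odot\B(\cK)$ and $C=M\omin\B(\cK)$, both acting on $\cH\otimes\cK$. Note that $\Theta(D)$ commutes with $C$ on $\cH\otimes\cK\otimes\cH_\pi$.

\smallskip
\noindent\emph{Step 1: the isometry.} Define an isometry $V:\cH\otimes\cK\to\cH\otimes\cK\otimes\cH_\pi$ by
\[
V\zeta=\zeta\otimes\xi_g\qquad(\zeta\in\cH_g\otimes\cK).
\]
Call a bounded operator $Y$ between these two spaces \emph{null} if $\Phi(Y^*Y)=0$. Null operators form a linear space which is stable under left multiplication. If $Y$ is null, then $\Phi(Z^*Y)=\Phi(Y^*Z)=0$ for every bounded $Z$, by Cauchy--Schwarz.

The operator $Y=Vu_s\rho_t-(u_s\rho_t\otimes\pi_t)V$ sends $\zeta\in\cH_g\otimes\cK$ to $u_s\rho_t\zeta\otimes(\xi_{sgt^{-1}}-\pi_t\xi_g)$. Hence $Y^*Y$ acts on $\cH_g\otimes\cK$ as the scalar $\|\xi_{sgt^{-1}}-\pi_t\xi_g\|^2$. By \eqref{eq:xi}, for every $\e>0$ there is a small set $S$ with $Y^*Y\le\e+4e_S$. So $Y$ is null by (c). Since $V$ commutes with $A$, $JAJ$ and $\B(\cK)$, the cases $t=e$ and $s=e$ show that
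\begin{equation}\label{eq:null}
Vc-cV\quad\text{and}\quad Vy-\Theta(y)V\quad\text{are null for all }c\in C_0,\ y\in J\Ma J .
\end{equation}

\smallskip
\noindent\emph{Step 2: a positive functional.} Define a linear functional $\Omega$ on $C\odot D$ by
\begin{equation}\label{eq:Omega}
\Omega(c\otimes d)=\Phi\big(V^*\Theta(d)Vc\big).
\end{equation}
The second half of \eqref{eq:null}, applied to $y^*$, gives
\begin{equation}\label{eq:value}
\Omega(c\otimes y)=\Phi(yc)\qquad(c\in C,\ y\in J\Ma J).
\end{equation}
We claim that $\Omega(z^*z)\ge0$ for every $z=\sum_ic_i\otimes d_i\in C\odot D$. If all the $c_i$ lie in $C_0$, then the first half of \eqref{eq:null} and the complete positivity of $\Theta$ give
\[
\Omega(z^*z)=\sum_{i,j}\Phi\big(V^*\Theta(d_i^*d_j)\,c_i^*c_jV\big)
=\Phi\Big(\sum_{i,j}(c_iV)^*\,\Theta(d_i^*d_j)\,(c_jV)\Big)\ge0 .
\]
Next let $c_i=x_i\otimes k_i$ with $x_i\in M$ and $k_i\in\B(\cK)$. By Kaplansky's theorem, each $x_i$ is the $\|\cdot\|_2$-limit of a bounded sequence in $\Ma$. The products $x_i^*x_j$ are then approximated in $\|\cdot\|_2$ too, and $x\mapsto\Omega(x\otimes k\otimes d)$ is $\|\cdot\|_2$-continuous by \eqref{eq:CS}. So $\Omega(z^*z)\ge0$ in this case also. The claim follows because $|\Omega(c\otimes d)|\le\|c\|\|d\|$ and $M\odot\B(\cK)$ is norm dense in $C$.

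By the GNS construction, the positive unital functional $\Omega$ is contractive for the maximal C$^*$-norm on $C\odot D$. Since $D$ is nuclear, this is the minimal norm. By the Hahn--Banach theorem, $\Omega$ extends to a state on $\B(\cH\otimes\cK)\omin D$, which we again call $\Omega$.

\smallskip
\noindent\emph{Step 3: the hypertrace.} Put $\Psi(T)=\Omega(T\otimes1\otimes1)$ for $T\in\B(\cH)$. By \eqref{eq:value} and (a), $\Psi(x)=\tau(xp)/\tau(p)$ for $x\in M$.

Fix $u\in\cU$ and choose contractions $x_n\in\Ma$ with $\|x_n-u\|_2\to0$. Put $y_n=Jx_nJ\in D$, and consider the contractions $z_n=u\otimes w_u\otimes y_n$. By \eqref{eq:value}, \eqref{eq:CS} and (b),
\[
\Omega(z_n)=\Phi\big((u\otimes w_u)Jx_nJ\big)\longrightarrow\Phi(uJuJ\otimes w_u)=1 .
\]
Hence $\Omega((1-z_n)^*(1-z_n))\le2-2\operatorname{Re}\Omega(z_n)\to0$. So for positive $T\in\B(\cH)$,
\[
\Psi(T)=\lim_n\Omega\big(z_n^*(T\otimes1\otimes1)z_n\big)=\lim_n\Omega(u^*Tu\otimes1\otimes y_n^*y_n)\le\Psi(u^*Tu).
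\]
The same inequality for $u^*$ and $u^*Tu$ shows that equality holds. Therefore $\Psi(xT)=\Psi(Tx)$ for all $T\in\B(\cH)$ and all $x$ in the linear span of $\cU$. Both sides are $\|\cdot\|_2$-continuous in $x$ by Cauchy--Schwarz, so $\Psi$ is $N$-central. Its restriction to $\B(p\cH)$ is a hypertrace for $Np$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

We use weak compactness \cite{OP1} in the form given in \cite{CSU}. The embedding $P\subseteq M$ is \emph{weakly compact} if there is a net of positive unit vectors $\eta_n\in L^2(M)\otimes L^2(\bar M)$ such that:
\begin{enumerate}
\item[(A)] $\|(v\otimes\bar v)\eta_n-\eta_n\|\to0$ for $v\in\cU(P)$;
\item[(B)] $\|(u\otimes\bar u)\eta_n(u\otimes\bar u)^*-\eta_n\|\to0$ for $u\in\cN_M(P)$;
\item[(C)] $\langle(x\otimes1)\eta_n,\eta_n\rangle=\tau(x)=\langle(1\otimes\bar x)\eta_n,\eta_n\rangle$ for $x\in M$.
\end{enumerate}

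\begin{proof}[Proof of Theorem \ref{A}]
Take $p_\Sigma$, $p$ and $(v_k)$ from Lemma \ref{proj}, and put $p_0=p$. It remains to show that $Np$ is amenable, and we may assume $p\neq0$. By Lemma \ref{vectors}, it suffices to produce a state $\Phi$ as in Proposition \ref{key}.

\smallskip
\noindent\emph{Case (1).} Let $\cU=\cU(P'\cap M)$, $\cK=\mathbb C$ and $w_u=1$. Let $\Phi$ be a weak$^*$ cluster point of the vector states of $v_kp/\|p\|_2\in\cH$. Each of these states satisfies (a). Each satisfies (b), since $uv_kpu^*=v_kp$ for $u\in\cU$. Condition (c) holds because
\[
\|e_{s\Sigma t}(v_kp)\|=\|E_\Sigma(u_s^*v_kpu_t^*)\|_2\to0 .
\]

\smallskip
\noindent\emph{Case (2).} Let $\cU=\cN_M(P)$ and $\cK=L^2(\bar M)$, and let $w_u$ be conjugation by $\bar u$. Let $\Phi$ be a weak$^*$ cluster point of the vector states of $(p\otimes1)\eta_n/\|p\|_2$. The equality in (a) follows from (C). So does the inequality, because the positive vector $\eta_n$ is fixed by the canonical conjugation, and hence
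\[
\|(JxJp\otimes1)\eta_n\|\le\|(JxJ\otimes1)\eta_n\|=\|(x\otimes1)\eta_n\|=\|x\|_2 .
\]
Condition (b) follows from (B), since $p$ commutes with $uJuJ$.

Condition (c) is an instance of \cite[Lemma 3.3]{OP2}; we include a proof. Write $f=e_{s\Sigma t}=u_s\rho_t^*e_\Sigma\rho_tu_s^*$. Since $\rho_t$ commutes with $M$ and $e_\Sigma xe_\Sigma=e_\Sigma E_\Sigma(x)$, we have
\[
fxf=f\,u_sE_\Sigma(u_s^*xu_s)u_s^*\qquad(x\in M).
\]
Fix $m\ge1$. By \eqref{eq:net} we can choose $a_1,\dots,a_m\in\cU(P)$ one after another so that
\[
\|E_\Sigma(u_s^*a_i^*a_jpu_s)\|_2\le\|p\|_2/m\qquad(i<j).
\]
The positive contractions $f_i=a_ipfpa_i^*$ satisfy $\Phi(f_i)=\Phi(f)$, by (A) and $\Phi(p)=1$. For $i<j$ we have
\[
f_if_j=a_ipf\cdot u_sE_\Sigma(u_s^*a_i^*a_jpu_s)u_s^*pa_j^*,
\]
so $|\Phi(f_jf_i)|=|\Phi(f_if_j)|\le1/m$ by \eqref{eq:CS}, which uses only (a). Therefore
\[
m^2\Phi(f)^2=\Phi\Big(\sum_if_i\Big)^2\le\Phi\Big(\Big(\sum_if_i\Big)^2\Big)\le2m .
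\]
Letting $m\to\infty$ gives $\Phi(f)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The proof above used the array or quasi-cocycle only through \eqref{eq:xi}. The group $\G_1\times\G_2$ is exact, and the outer tensor product $\pi_1\otimes\pi_2$ is weakly-$\ell^2$. Let $\xi^1,\xi^2$ be given by Lemma \ref{vectors}, and put $\xi_{(g_1,g_2)}=\xi^1_{g_1}\otimes\xi^2_{g_2}$. The norm in \eqref{eq:xi} for $\xi$ is at most the sum of the corresponding norms for $\xi^1$ and $\xi^2$. It is therefore at most $\e$ outside a set $(S_1\times\G_2)\cup(\G_1\times S_2)$ with $S_i$ small relative to $\cG_i$. Such a set is small relative to the family in the statement.
\end{proof}

\end{document}
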